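\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\DAlg}{DAlg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\LSym}{LSym}
\newcommand{\QCohL}{\QCoh^{\LSym}}
\newcommand{\ModL}{\Mod^{\LSym}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
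\newcommand{\Einfty}{\mathbb{E}_\infty}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wh}{\widehat}

\title[A short proof of derived Tannakian reconstruction]{A short proof of Tannakian reconstruction in derived algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Tannakian reconstruction theorems of Mundinger--Sahai for stacks over animated rings. Their compactly generated, Noetherian and formal cases follow from a single argument, which needs no finiteness hypothesis: on a quasi-geometric stack, every $\Theta$-functor that preserves connective objects is a pullback. The main step is an elementary substitute for Lazard's theorem, valid on any such stack.
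\end{abstract}

\maketitle

\section{Introduction}

This paper deduces the Tannakian reconstruction theorems for derived stacks directly from flat descent and the projection formula.

\subsection{Background}

A morphism of stacks $f\colon Y\to X$ gives a symmetric monoidal functor $f^*\colon \QCoh(X)\to\QCoh(Y)$. Tannakian reconstruction asks whether $f^*$ determines $f$, and which functors occur. In spectral algebraic geometry, Lurie \cite{DAGVIII} proved that $f\mapsto f^*$ is fully faithful when $X$ has quasi-affine diagonal. For geometric $X$, he characterized the pullbacks by the preservation of colimits, connective objects and flat objects. Bhatt \cite{Bha16} and Bhatt--Halpern-Leistner \cite{BH17} removed or replaced the flatness condition under finiteness hypotheses on $X$. Stefanich \cite{Ste23} then removed it for all quasi-geometric spectral stacks, as a consequence of a $1$-affineness theorem for sheaves of complete Grothendieck prestable categories.

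Over animated rings the symmetric monoidal structure forgets too much. Nuiten and To\"en \cite{NT25} introduced \emph{$\Theta$-categories}, which also remember the derived symmetric algebra monad. Mundinger and Sahai \cite{MS26} used the resulting $\Theta$-category $\QCohL(X)$ to prove derived forms of the theorems of Lurie and Bhatt--Halpern-Leistner.

In \cite{MS26} the essential image is found by a different method in each case. The compactly generated and formal cases rest on a classification of quasi-affine morphisms by compact localizations. That classification uses the Hopkins--Neeman theorem, Noetherian approximation, deformation theory, and a comparison of derived with $\Einfty$-localizations. The Noetherian case rests on approximation by coherent sheaves and on the arguments of \cite[\S9.5]{SAG}. We will need none of these tools, nor sheaves of categories, nor any spectral reconstruction theorem.

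\subsection{Results}

For prestacks $X$ and $Y$ over a prestack $Z$, consider the functor
\begin{equation}\label{eq: main}
\Maps_Z(Y,X)\longrightarrow \Fun_\Theta^{\QCohL(Z)}(\QCohL(X),\QCohL(Y)),\qquad f\mapsto f^*,
\end{equation}
whose target is the category of $\Theta$-functors under $\QCohL(Z)$. A $\Theta$-functor in the essential image is called \emph{geometric}. The remaining terminology is recalled in \S\ref{sec: prelim}. The first two statements are Theorems A and B of \cite{MS26}.

\begin{theoremalpha}\label{thm: A}
If $X$ and $Z$ have quasi-affine diagonal, then \eqref{eq: main} is fully faithful.
\end{theoremalpha}

\begin{theoremalpha}\label{thm: B}
Suppose that $Z$ is an fpqc sheaf with quasi-affine diagonal and that $X\to Z$ is a relative geometric stack. Then \eqref{eq: main} is fully faithful, and a $\Theta$-functor is geometric exactly when it preserves connective objects and flat objects.
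\end{theoremalpha}

The third statement contains Theorems C, D and E of \cite{MS26}, which assume in addition that $\QCoh(X)$ is compactly generated or that $X$ is locally Noetherian; see Corollary \ref{cor: CDE}.

\begin{theoremalpha}\label{thm: C}
Suppose that $Z$ is an fpqc sheaf with affine diagonal and that $X\to Z$ is a relative quasi-geometric stack. Then \eqref{eq: main} is fully faithful, and a $\Theta$-functor is geometric exactly when it preserves connective objects.
\end{theoremalpha}

For $Z=\Spec\ZZ$, Theorem \ref{thm: C} is the derived counterpart of Stefanich's theorem. Such a counterpart is asked for in \cite[\S1.3]{MS26}.\footnote{The question is worded there in terms of the connectivity hypothesis. The hypothesis removed in \cite{Ste23} is flatness. Connectivity cannot be removed; see Remark \ref{rem: connectivity}.}

\subsection{Summary of the paper}

After the preliminaries of \S\ref{sec: prelim}, we prove Theorems \ref{thm: A} and \ref{thm: B} in \S\ref{sec: formal}. This part is formal and follows Lurie's strategy, as does \cite{MS26}. We shorten it by regarding $X$ as a subfunctor of a sheaf of $\Theta$-functors, so that no pushouts of $\Theta$-categories or cosimplicial $\Theta$-functors have to be constructed. The outcome is a criterion: given an atlas $p\colon W\to X$, a $\Theta$-functor $F$ to $R$-modules is geometric as soon as $F(p_*\OO_W)$ maps to a faithfully flat $R$-algebra.

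The main simplification is in \S\ref{sec: tor} and \S\ref{sec: qg}, where we verify this criterion. In \S\ref{sec: tor} we show that if $F$ preserves connective objects, then it preserves objects of Tor-amplitude $\geq 0$. This settles the case of affine diagonal. In \S\ref{sec: qg} we deduce, by two applications of a Nakayama lemma, that $F$ carries quasi-compact open substacks to quasi-compact open subschemes. Theorem \ref{thm: C} follows.

Several ideas come from earlier work. The key Lemma \ref{lem: lazard} was suggested by the role of almost rigidity in \cite{Ste23} and by the Gabriel--Popescu theorem. The maps appearing in it are variants of the trace-class maps used by Clausen and Scholze; for trace-class maps in connective categories, see \cite{LLS26}. A Lazard-type theorem for stacks with the resolution property is due to Sch\"appi \cite{Sch12}. Factoring the atlas through an open immersion, and applying $F$ to the ideal of the complement, is taken from the Noetherian case in \cite[\S5]{BH17} and \cite[\S9.5.4]{SAG}.

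We do not revisit the classification of quasi-affine morphisms or the refinement for algebraic spaces in \cite{MS26}. Nor do we consider the recognition problem, for which see \cite{NT25,NTV26}.

\section{Preliminaries}\label{sec: prelim}

We keep the conventions of \cite{MS26}. Categories are $\infty$-categories, schemes are derived, and a prestack is an accessible functor from animated rings to spaces. Indexing is cohomological. An object of $\QCoh(X)$ is connective (that is, in $\QCoh(X)^{\leq 0}$), flat, or almost perfect if its pullback to every affine scheme is so. By a \emph{tensor functor} we mean a symmetric monoidal functor preserving colimits. It is \emph{right $t$-exact} if it preserves connective objects.

\subsection{Quasi-affine morphisms}\label{ssec: qaff}

A quasi-affine scheme is one of the form $V=D(f_1)\cup\dots\cup D(f_m)\subset\Spec A$. Its ring of functions is the finite limit
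\begin{equation}\label{eq: cech}
\Gamma(V,\OO)\simeq\lim_{\emptyset\neq I\subset\{1,\dots,m\}}A[f_I^{-1}],\qquad f_I=\prod_{i\in I}f_i.
\end{equation}
So $\Gamma(V,\OO)$ is bounded above, and $\Gamma(V,\OO)[f_i^{-1}]\simeq A[f_i^{-1}]$. It follows that $\Gamma(V,\OO)$ is an idempotent $A$-algebra and that $V\to\Spec\tau^{\leq0}\Gamma(V,\OO)$ is an open immersion.

A morphism of prestacks is quasi-affine if all its base changes to affine schemes are quasi-affine schemes. Such morphisms are stable under composition and base change. If $X$ has (quasi-)affine diagonal, every map from an affine scheme to $X$ is (quasi-)affine.

We use the following standard facts freely \cite[Chapter 3, 2.2.2, 3.2.4, 3.3.3]{GR17}. For $q\colon V\to X$ quasi-affine, $q_*$ preserves colimits, satisfies base change and the projection formula, and induces an equivalence
\begin{equation}\label{eq: modules}
\QCoh(V)\simeq\Mod_{q_*\OO_V}(\QCoh(X)).
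\end{equation}
If $q$ is affine, then $q_*$ also preserves connective objects.

\subsection{Geometric and quasi-geometric stacks}

\begin{definition}[\cite{MS26}, \S2.1]
A morphism of fpqc sheaves $X\to Z$ is a \emph{relative (quasi-)geometric stack} if $X\to X\times_ZX$ is (quasi-)affine and there is a faithfully flat morphism $p\colon W\to X$ with $W$ affine over $Z$. We call $p$ an \emph{atlas}. When $Z=\Spec\ZZ$ we omit the word ``relative''.
\end{definition}

The atlas is (quasi-)affine, since it factors as $W\to W\times_ZX\to X$. If $Z$ has quasi-affine diagonal, then so does $X$, by the factorization $X\to X\times_ZX\to X\times X$. Thus the full faithfulness in Theorems \ref{thm: B} and \ref{thm: C} is a case of Theorem \ref{thm: A}.

If $X$ is a quasi-geometric stack with atlas $p\colon \Spec B\to X$, then $p^*$ is conservative and $t$-exact by flat descent. In particular $q_*\OO_V$ is bounded above for every quasi-affine $q\colon V\to X$, by base change and \eqref{eq: cech}.

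\subsection{Tor-amplitude}

An object $L$ on a quasi-geometric stack $X$ has \emph{Tor-amplitude $\geq0$} if $L\otimes-$ preserves $\QCoh(X)^{\geq0}$. Over an animated ring $R$ it is enough to test this on discrete modules, since $N\simeq\varinjlim_n\tau^{\leq n}N$. An $R$-module is flat if and only if it is connective and has Tor-amplitude $\geq 0$ \cite[Theorem 7.2.2.15]{HA}. Call an $R$-module $E$ \emph{faithful} if $E\otimes_RN=0$ implies $N=0$ for all $N\in\Mod_R$. An animated $R$-algebra that is flat and faithful is faithfully flat.

\begin{lemma}\label{lem: pure}
Let $R\to E$ be a map of $R$-modules whose cofiber $Q$ has Tor-amplitude $\geq0$. Then $E$ is faithful and has Tor-amplitude $\geq0$.
\end{lemma}
\begin{proof}
The second claim holds because $E$ is an extension of $Q$ by $R$. For any $N$ and $i$ we have $H^{i-1}(Q\otimes\tau^{\geq i}N)=0$, so $H^i(N)\to H^i(E\otimes\tau^{\geq i}N)$ is injective. This map factors through $H^i(E\otimes N)$, which gives the first claim.
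\end{proof}

\subsection{Recollection of $\Theta$-categories}

A $\Theta$-category is a presentable symmetric monoidal category $\cC$ together with a presentable category $\DAlg(\cC)$ and a conservative functor $\DAlg(\cC)\to\CAlg(\cC)$ preserving limits and colimits. These form an $(\infty,2)$-category \cite[Definition 1.5]{NT25}, of which we need three properties.

\begin{enumerate}
\item[($\Theta$1)] $\Theta$-categories admit small limits. Passing to the underlying category is conservative and preserves limits \cite[\S1.2, Remark 1.6]{NT25}.
\item[($\Theta$2)] A $\Theta$-functor has an underlying tensor functor $F$, and the adjunction between $F$ and its right adjoint $F_*$ lifts to the categories $\DAlg$. A morphism of $\Theta$-functors is invertible if its underlying symmetric monoidal transformation is \cite[Lemma 1.8]{NT25}.
\item[($\Theta$3)] For $\cA\in\DAlg(\cC)$ there is a $\Theta$-category $\Mod_\cA(\cC)$ under $\cC$, with algebras $\DAlg(\cC)_{\cA/}$. The space of extensions of a $\Theta$-functor $F\colon\cC\to\cC'$ to $\Mod_\cA(\cC)$ is $\Maps_{\DAlg(\cC)}(\cA,F_*\mathbf 1)\simeq\Maps_{\DAlg(\cC')}(F\cA,\mathbf 1)$ \cite[Proposition 1.12]{NT25}.
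\end{enumerate}

The monad $\LSym$ makes $\Mod_\ZZ$ into a $\Theta$-category $\ModL_\ZZ$. Its algebras are the derived rings, and the connective ones are the animated rings \cite[\S4]{Rak20}. For an animated ring $R$, put $\ModL_R=\Mod_R(\ModL_\ZZ)$. For a prestack $X$, put
\[\QCohL(X)=\lim_{\Spec R\to X}\ModL_R.\]
We write $\DAlg_R$ and $\DAlg(X)$ for the corresponding categories of algebras.

The monad $\LSym$ preserves $\QCoh(X)^{\leq0}$. So the inclusion of the connective algebras into $\DAlg(X)$ preserves colimits and free algebras, and its right adjoint is given on underlying modules by $\tau^{\leq0}$. Thus $\tau^{\leq0}\cA\to\cA$ is a map of derived algebras for each $\cA\in\DAlg(X)$.

\section{Lurie's theorems for derived stacks}\label{sec: formal}

\subsection{Full faithfulness}

\begin{notation}
For a prestack $X$ and an animated ring $R$, let $\wh X(R)$ be the (possibly large) space of $\Theta$-functors $\QCohL(X)\to\ModL_R$ under $\ModL_\ZZ$. Pullback defines a map $X\to\wh X$, natural in $X$.
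\end{notation}

By ($\Theta$1) and flat descent for modules \cite[Corollary D.6.3.3]{SAG}, $\wh X$ is an fpqc sheaf. By ($\Theta$3), $S\simeq\wh S$ for every affine scheme $S$.

\begin{lemma}\label{lem: lift}
Let $q\colon V\to X$ be a quasi-affine morphism of prestacks.
\begin{enumerate}
\item The fiber of $\wh V(R)\to\wh X(R)$ over $F$ is $\Maps_{\DAlg_R}(F(q_*\OO_V),R)$.
\item The map $V\to\wh V\times_{\wh X}X$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq: modules} and ($\Theta$1), the natural $\Theta$-functor $\Mod_{q_*\OO_V}(\QCohL(X))\to\QCohL(V)$ is an equivalence. So (1) follows from ($\Theta$3).

For (2) we compare fibers over $x\in X(R)$. Write $V_x=V\times_X\Spec R$ as $\bigcup_i D(f_i)\subset\Spec A$ for an animated $R$-algebra $A$, and let $E=\Gamma(V_x,\OO)\simeq x^*q_*\OO_V$. By (1), we must show that pulling back functions identifies the space of sections of $V_x\to\Spec R$ with $\Maps_{\DAlg_R}(E,R)$. Since $E\otimes_AE\simeq E$, both spaces are unions of components of $\Maps_{\DAlg_R}(A,R)$. It remains to see that if $A\to R$ extends to $E$, then the $f_i$ generate the unit ideal of $H^0(R)$. If they did not, some map $R\to k$ to a field would kill them all. Then $E\otimes_Ak=0$ by \eqref{eq: cech}, although this ring maps to $k$.
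\end{proof}

\begin{lemma}\label{lem: mono}
Let $X$ be a prestack with quasi-affine diagonal.
\begin{enumerate}
\item The map $X\to\wh X$ is a monomorphism.
\item For $f,g\in X(R)$, every symmetric monoidal transformation $\alpha\colon f^*\to g^*$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\Spec R$. Any $g\colon S\to X$ is quasi-affine, so Lemma \ref{lem: lift}(2) shows that $S\to\wh S$ is the base change of $X\to\wh X$ along $\wh S\to\wh X$. As $S\simeq\wh S$, the fiber of $X(R)\to\wh X(R)$ over $g^*$ is contractible. This proves (1).

For (2), let $\cB=g_*\OO_S$. From $\alpha$ and the counit we get maps of $\Einfty$-$R$-algebras $f^*\cB\to g^*\cB\to R$. For a $\cB$-module $N$ in $\QCoh(X)$, $\alpha$ then induces a natural map
\[\beta_N\colon f^*N\otimes_{f^*\cB}R\longrightarrow g^*N\otimes_{g^*\cB}R,\]
and $\beta_{M\otimes\cB}\simeq\alpha_M$ for $M\in\QCoh(X)$. In particular $\beta_\cB\simeq\alpha_{\OO_X}$ is invertible. Both sides preserve colimits in $N$, and $\cB$ generates $\Mod_\cB(\QCoh(X))\simeq\Mod_R$ under colimits and shifts. Hence $\beta$ is invertible, and so is $\alpha$.
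\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Since $\QCohL(Y)$ is a limit over the points of $Y$, the groupoid underlying the target of \eqref{eq: main} is $\Maps_{\wh Z}(Y,\wh X)$. Lemma \ref{lem: mono}(1), applied to $Z$ and to $X$, gives
\begin{equation}\label{eq: components}
\Maps_Z(Y,X)\simeq\Maps_{\wh Z}(Y,X)\subset\Maps_{\wh Z}(Y,\wh X),
\end{equation}
where the inclusion is that of the components of maps landing in $X\subset \wh X$. So \eqref{eq: main} is fully faithful on underlying groupoids. Every morphism of $\Theta$-functors $f^*\to g^*$ is invertible, by ($\Theta$2) and Lemma \ref{lem: mono}(2) applied at each point of $Y$. Hence \eqref{eq: main} is fully faithful.
\end{proof}

\begin{remark}\label{rem: pointwise}
By \eqref{eq: components}, $F$ is geometric if and only if $y^*F\in\wh X(R)$ lies in $X(R)$ for all $R$ and all $y\in Y(R)$. Pullbacks preserve connective objects and flat objects. So for Theorems \ref{thm: B} and \ref{thm: C} it remains to show that $F\in X(R)$ whenever $F\in\wh X(R)$ lies over a point of $Z(R)$ and has the stated preservation properties.
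\end{remark}

\subsection{The essential image for geometric stacks}

The next criterion is a form of \cite[Proposition 3.4]{BH17}, and goes back to \cite{DAGVIII}.

\begin{lemma}\label{lem: criterion}
Let $X\to Z$ be a relative quasi-geometric stack with atlas $p\colon W\to X$, where $Z$ has quasi-affine diagonal. Let $F\in\wh X(R)$ lie over a point of $Z(R)$. If there are a faithfully flat animated $R$-algebra $R'$ and a map $F(p_*\OO_W)\to R'$ in $\DAlg_R$, then $F\in X(R)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: lift}(1), the image of $F$ in $\wh X(R')$ lifts to $\wh W(R')$. The lift lies over $Z(R')$, so it belongs to $W(R')$ by Lemma \ref{lem: lift}(2) for the affine morphism $W\to Z$. Thus $F$ lies in $X$ locally for the fpqc topology. Since $X\to\wh X$ is a monomorphism of fpqc sheaves, $F\in X(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Let $F\in\wh X(R)$ be as in Remark \ref{rem: pointwise}. An atlas $p\colon W\to X$ is affine and faithfully flat, so $p_*\OO_W$ and the cofiber of $\OO_X\to p_*\OO_W$ are flat \cite[Lemma D.4.4.3]{SAG}. Hence $R'=F(p_*\OO_W)$ and the cofiber of $R\to R'$ are flat. By Lemma \ref{lem: pure}, $R'$ is a faithfully flat animated $R$-algebra, and Lemma \ref{lem: criterion} applies.
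\end{proof}

\section{Tensor functors preserve Tor-amplitude}\label{sec: tor}

\begin{notation}\label{not: atlas}
Let $X$ be a quasi-geometric stack with atlas $p\colon W=\Spec B\to X$. Put $\cA=p_*\OO_W$, and let $\cQ$ be the cofiber of $\OO_X\to\cA$. We write $\hom$ for mapping spectra and $\iHom$ for the internal Hom of $\QCoh(X)$.
\end{notation}

For $M\in\QCoh(X)$, the projection formula gives a cofiber sequence
\begin{equation}\label{eq: unit}
M\longrightarrow p_*p^*M\longrightarrow\cQ\otimes M.
\end{equation}
It splits after applying $p^*$, by the triangle identity. So $p^*(\cQ\otimes M)$ is a retract of $p^*p_*p^*M$. Since $p_*$ is left $t$-exact and $p^*$ is $t$-exact and conservative, \emph{$\cQ$ has Tor-amplitude $\geq0$}.

\subsection{A substitute for Lazard's theorem}

A flat module $L$ over a ring is a filtered colimit of finite free modules $C$, and each map $C\to L$ is given by an element of $L\otimes C^\vee$. A stack may have too few vector bundles for this to hold. However, all we will need from $C^\vee$ is that it is connective and pairs with $C$, and this much survives.

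\begin{lemma}\label{lem: lazard}
Let $L\in\QCoh(X)$ have Tor-amplitude $\geq0$, and let $M\in\QCoh(X)^{\geq0}$. Then $L\otimes M$ is a filtered colimit of objects $C$ such that each structure map $C\to L\otimes M$ has the form
\[C\xrightarrow{\ t\otimes1\ }L\otimes D\otimes C\xrightarrow{\ 1\otimes e\ }L\otimes M\]
for some connective $D$ and some maps $t\colon\OO_X\to L\otimes D$ and $e\colon D\otimes C\to M$.
\end{lemma}
\begin{proof}
We take the colimit of all candidates and check that it is $L\otimes M$.

Choose a regular cardinal $\kappa$ such that the presentable category $\QCoh(X)$ is $\kappa$-compactly generated and the truncation functors, which are accessible, preserve the subcategory $\cC_0$ of $\kappa$-compact objects. Identify $\Ind(\cC_0)$ with the category of exact functors from $\cC_0^{op}$ to spectra, in which colimits are computed pointwise. The functor
\[h\colon\QCoh(X)\to\Ind(\cC_0),\qquad h(M)=\hom(-,M),\]
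is fully faithful. Its left adjoint sends $T$ to the filtered colimit $|T|$ of the objects $C$, indexed by the pairs $(C,t)$ with $C\in\cC_0$ and $t\in\Omega^\infty T(C)$.

For arbitrary $M\in\QCoh(X)$, define $T_M\in\Ind(\cC_0)$ by
\[T_M(C)=\hom(\OO_X,L\otimes\iHom(C,M)).\]
Evaluation gives a map $T_M\to h(L\otimes M)$, hence a map $\epsilon_M\colon|T_M|\to L\otimes M$. Its fiber $\Phi(M)$ is an exact functor of $M$.

\emph{Step 1: $\Phi$ preserves $\QCoh(X)^{\geq0}$.}
Let $M\in\QCoh(X)^{\geq0}$. As $L\otimes M\in\QCoh(X)^{\geq0}$, it suffices to show that $|T_M|\in\QCoh(X)^{\geq0}$. Given an index $(C,t)$, put $C'=\tau^{\leq-1}C$. The object $\iHom(C',M)$ receives no nonzero map from a connective object, so it lies in $\QCoh(X)^{\geq1}$. The same then holds for $L\otimes\iHom(C',M)$, and so $\pi_0T_M(C')=0$. Thus $t$ restricts to zero on $C'$, and $C'\to C\to|T_M|$ is null. Consequently $H^i(p^*C)\to H^i(p^*|T_M|)$ is zero for $i<0$. The colimit being filtered, $H^i(p^*|T_M|)=0$ for $i<0$.

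\emph{Step 2: $\Phi(p_*N)=0$ for every $B$-module $N$.}
For $P\in\Mod_B$, the canonical maps $P\otimes_B\hom_B(p^*C,N)\to\hom_B(p^*C,P\otimes_BN)$ induce a map
\[\bigl|P\otimes_B\hom_B(p^*(-),N)\bigr|\longrightarrow p_*(P\otimes_BN).\]
For $P=B$ this is the equivalence $|h(p_*N)|\simeq p_*N$. Both sides preserve colimits in $P$, so it is an equivalence for all $P$. For $P=p^*L$ it is $\epsilon_{p_*N}$, by the projection formula and the adjunction formula $\iHom(C,p_*N)\simeq p_*\hom_B(p^*C,N)$.

\emph{Step 3: conclusion.}
By Step 2 and \eqref{eq: unit}, $\Phi(M)\simeq\Phi(\cQ\otimes M)[-1]$ for all $M$. If $M\in\QCoh(X)^{\geq0}$, then also $\cQ^{\otimes n}\otimes M\in\QCoh(X)^{\geq0}$, and Step 1 gives
\[\Phi(M)\simeq\Phi(\cQ^{\otimes n}\otimes M)[-n]\in\QCoh(X)^{\geq n}\qquad\text{for all }n\geq0.\]
Hence $p^*\Phi(M)=0$, and $\epsilon_M$ is an equivalence. Finally, for an index $(C,t)$ let $D=\tau^{\leq0}\iHom(C,M)$, and let $e$ be the evaluation. The map $t\colon\OO_X\to L\otimes\iHom(C,M)$ lifts to $L\otimes D$, because $L\otimes\tau^{\geq1}\iHom(C,M)\in\QCoh(X)^{\geq1}$.
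\end{proof}

\subsection{Application to tensor functors}

\begin{proposition}\label{prop: tor}
Let $R$ be an animated ring and $F\colon\QCoh(X)\to\Mod_R$ a right $t$-exact tensor functor. If $L$ has Tor-amplitude $\geq0$, then so does $F(L)$.
\end{proposition}
\begin{proof}
Let $N$ be a discrete $R$-module and let $n>0$. We must show that every map $x\colon R\to F(L)\otimes N[-n]$ is null.

Put $M=H^0(\OO_X)$. The cofiber of $\OO_X\to M$ lies in degrees $\leq-2$, and hence so does that of $N\to F(M)\otimes N$. Truncation therefore provides a retraction $r\colon F(M)\otimes N\to N$. So $x$ lifts along $1\otimes r$ to $F(L\otimes M)\otimes N[-n]$. Since $F$ preserves colimits and $R$ is compact, the lift comes from a map $c\colon R\to F(C)\otimes N[-n]$, for some $C,D,t,e$ as in Lemma \ref{lem: lazard}. Interchanging the order in which $c$ and $F(t)$ are applied, we find that $x$ is the composite
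\[R\xrightarrow{F(t)}F(L)\otimes F(D)\xrightarrow{1\otimes u}F(L)\otimes N[-n],\]
where $u$ is
\[F(D)\xrightarrow{1\otimes c}F(D)\otimes F(C)\otimes N[-n]\xrightarrow{F(e)\otimes1}F(M)\otimes N[-n]\xrightarrow{\ r\ }N[-n].\]
But $F(D)$ is connective and $N[-n]$ lies in degree $n>0$. So $u$ is null, and so is $x$.
\end{proof}

\begin{corollary}\label{cor: faithful}
For $F$ as in Proposition \ref{prop: tor}, the $R$-module $F(\cA)$ is bounded above, faithful, and of Tor-amplitude $\geq0$.
\end{corollary}
\begin{proof}
It is bounded above because $\cA$ is. For the rest, apply Proposition \ref{prop: tor} to $\cQ$ and use Lemma \ref{lem: pure}.
\end{proof}

If $X$ has affine diagonal, then $F(\cA)$ is connective, hence faithfully flat, which is what Lemma \ref{lem: criterion} requires. For quasi-affine diagonal one more step is needed.

\section{Quasi-geometric stacks}\label{sec: qg}

\subsection{Open substacks}

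We begin with a standard form of Nakayama's lemma.

\begin{lemma}\label{lem: nakayama}
Let $A$ and $R$ be animated rings, $I\subset H^0(A)$ a finitely generated ideal, and $V\subset\Spec A$ the complement of its vanishing locus. Let $\Psi\colon\Mod_A\to\Mod_R$ preserve colimits. If $\Psi(A)$ is bounded above and $\Psi(H^0(A)/I)=0$, then $\Psi$ kills the fiber $N$ of $A\to\Gamma(V,\OO)$.
\end{lemma}
\begin{proof}
The functor $\Psi$ kills all $H^0(A)/I$-modules. By extensions and filtered colimits, it kills every discrete module in which each element is annihilated by a power of $I$. By \eqref{eq: cech}, $N$ is bounded above and each $H^i(N)$ is such a module. Hence $\Psi(N)\simeq\Psi(\tau^{\leq-n}N)$ for all $n$. If $\Psi(A)$ lies in degrees $\leq d$, then the right side lies in degrees $\leq d-n$, because $A$ generates $\Mod_A^{\leq0}$ under colimits. So $\Psi(N)=0$.
\end{proof}

\begin{proposition}\label{prop: open}
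Let $X$ be a quasi-geometric stack, $j\colon U\to X$ a quasi-compact open immersion, and $F\colon\QCoh(X)\to\Mod_R$ a right $t$-exact tensor functor. Then there is a quasi-compact open $V\subset\Spec R$ such that $F(j_*\OO_U)\simeq\Gamma(V,\OO)$ as $\Einfty$-$R$-algebras.
\end{proposition}
\begin{proof}
We use Notation \ref{not: atlas}. Put $E=F(j_*\OO_U)$, which is bounded above. Let $B_0$ be the quotient of $H^0(B)$ by a finitely generated ideal cutting out the complement of $p^{-1}(U)$. The algebra $p_*B_0$ lies in $\QCoh(X)^{\geq0}$, so its connective cover is $H^0(p_*B_0)$. Let $\cB$ be the image of the unit $H^0(\OO_X)\to H^0(p_*B_0)$. It is a commutative algebra in the heart, with an algebra map $\cB\to p_*B_0$. By base change $j^*p_*B_0=0$, and $j^*$ is $t$-exact, so $j^*\cB=0$. The fiber of $\OO_X\to\cB$ is connective, so $F(\cB)$ is a connective algebra with $H^0(F(\cB))=H^0(R)/K$ for an ideal $K$.

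First we choose $V$. We have $E\otimes F(\cB)\simeq F(j_*j^*\cB)=0$. This ring maps to $E\otimes_R(H^0(R)/K)$, which is therefore zero as well. In a filtered colimit of rings, the equation $1=0$ holds only if it holds at some stage. So $E\otimes_R(H^0(R)/I)=0$ for a finitely generated ideal $I=(f_1,\dots,f_m)\subset K$. Let $V=\bigcup_iD(f_i)$. Lemma \ref{lem: nakayama} for $\Psi=E\otimes_R-$ shows that
\[E\longrightarrow E\otimes\Gamma(V,\OO)\]
is an equivalence.

It remains to show that $\Gamma(V,\OO)\to E\otimes\Gamma(V,\OO)$ is an equivalence. Let $\cN$ be the fiber of $\OO_X\to j_*\OO_U$. By \eqref{eq: cech}, it suffices to prove that $F(\cN)[f_i^{-1}]=0$ for each $i$. Consider
\[\Psi\colon\Mod_B\to\Mod_R,\qquad\Psi(N)=F(p_*N)[f_i^{-1}].\]
The module $\Psi(B)=F(\cA)[f_i^{-1}]$ is bounded above. Since $f_i\in K$, the ring $F(\cB)[f_i^{-1}]$ is zero, and so is the algebra $\Psi(B_0)$ over it. By base change, $p^*\cN$ is the fiber of $B\to\Gamma(p^{-1}(U),\OO)$. So Lemma \ref{lem: nakayama} gives
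\[0=\Psi(p^*\cN)\simeq F(\cA)\otimes F(\cN)[f_i^{-1}].\]
As $F(\cA)$ is faithful by Corollary \ref{cor: faithful}, we get $F(\cN)[f_i^{-1}]=0$.
\end{proof}

\subsection{The essential image for quasi-geometric stacks}

\begin{theorem}\label{thm: absolute}
Let $X$ be a quasi-geometric stack. If $F\in\wh X(R)$ preserves connective objects, then $F\in X(R)$.
\end{theorem}
\begin{proof}
We use Notation \ref{not: atlas}. The stack $\overline W=\Spec_X(\tau^{\leq0}\cA)$ is affine over $X$, hence quasi-geometric. Since $p^*$ is $t$-exact, the base change of the canonical map $j\colon W\to\overline W$ along $p$ is $P\to\Spec\tau^{\leq0}\Gamma(P,\OO)$, where $P$ is the quasi-affine scheme $W\times_XW$. This is a quasi-compact open immersion by \S\ref{ssec: qaff}. That property is fpqc local on the target, so $j$ is a quasi-compact open immersion.

Let $A$ be the animated $R$-algebra $F(\tau^{\leq0}\cA)$, so that $F(\cA)$ is a derived $A$-algebra. Then $F$ induces a right $t$-exact tensor functor
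\[\QCoh(\overline W)\simeq\Mod_{\tau^{\leq0}\cA}(\QCoh(X))\longrightarrow\Mod_A\]
which sends $j_*\OO_W$ to $F(\cA)$. By Proposition \ref{prop: open}, $F(\cA)\simeq\Gamma(V,\OO)$ as $\Einfty$-$A$-algebras for some $V=D(f_1)\cup\dots\cup D(f_m)\subset\Spec A$. Put
\[R'=A[f_1^{-1}]\times\dots\times A[f_m^{-1}].\]
The map of derived algebras $R'\to F(\cA)\otimes_AR'$ is an equivalence, as one sees on underlying modules. We thus obtain a map $F(\cA)\to R'$ in $\DAlg_R$.

By Lemma \ref{lem: criterion} with $Z=\Spec\ZZ$, it remains to check that $R'$ is faithfully flat over $R$. This follows from Corollary \ref{cor: faithful}. Indeed, the connective $R$-module $A[f_i^{-1}]\simeq F(\cA)[f_i^{-1}]$ is a filtered colimit of copies of $F(\cA)$, so it has Tor-amplitude $\geq0$ and is flat. And if $R'\otimes_RN=0$, then $F(\cA)\otimes_RN=0$ by \eqref{eq: cech}, so $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}]
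Write $\pi\colon X\to Z$ for the structure map. As in Remark \ref{rem: pointwise}, let $F\in\wh X(R)$ preserve connective objects and satisfy $F\pi^*\simeq z^*$ for some $z\colon S=\Spec R\to Z$. The stack $X_S=X\times_ZS$ is quasi-geometric. The projection $q\colon X_S\to X$ is affine, because $Z$ has affine diagonal. Base change and the counit give a map of derived $R$-algebras
\[F(q_*\OO_{X_S})\simeq F(\pi^*z_*\OO_S)\simeq z^*z_*\OO_S\longrightarrow R.\]
By Lemma \ref{lem: lift}(1), $F\simeq F'q^*$ for some $F'\in\wh{X_S}(R)$.

By \eqref{eq: modules}, any $N\in\QCoh(X_S)$ is the colimit of its bar resolution $(q^*q_*)^{\bullet+1}N$. If $N$ is connective, then each term is the pullback of a connective object on $X$, and so $F'(N)$ is connective. Theorem \ref{thm: absolute} now gives $F'\in X_S(R)$, whence $F\in X(R)$.
\end{proof}

\subsection{Compactly generated, Noetherian and formal stacks}

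We finish by reading off the remaining theorems of \cite{MS26}. Let $A$ be an animated ring and $J\subset H^0(A)$ a finitely generated ideal. Let $i\colon\Spf(A,J)\to\Spec A$ be the subfunctor of maps that kill a power of $J$. Let $(\ModL_A)^{J\text{-comp}}$ be the $\Theta$-category of $J$-complete $A$-modules, whose algebras are the derived $A$-algebras with $J$-complete underlying module.

The functor $i_*$ identifies $\QCoh(\Spf(A,J))$ with the category of $J$-complete modules, so that $i^*$ becomes completion \cite[Theorem 2.26]{Sah26}. By ($\Theta$2) this adjunction lifts to derived algebras, where invertibility of the unit and counit is detected on modules. Hence $i_*$ identifies $\DAlg(\Spf(A,J))$ with the $J$-complete derived $A$-algebras, compatibly with the forgetful functors. In other words,
\begin{equation}\label{eq: spf}
\QCohL(\Spf(A,J))\simeq(\ModL_A)^{J\text{-comp}}.
\end{equation}

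\begin{corollary}[\cite{MS26}, Theorems C, D and E]\label{cor: CDE}
Let $X\to Z$ be a relative quasi-geometric stack and $Y$ a prestack over $Z$. In each of the following cases \eqref{eq: main} is fully faithful, with the essential image indicated.
\begin{enumerate}
\item If $Z$ has affine diagonal and $\QCoh(X)$ is compactly generated, the image consists of the $\Theta$-functors preserving connective objects.
\item If $Z=\Spec\ZZ$ and $X$ is locally Noetherian, the image consists of the $\Theta$-functors preserving connective objects and almost perfect objects.
\item If $Z=\Spf(A,J)$ and $\QCoh(X)$ is compactly generated, the image consists of the $\Theta$-functors under $(\ModL_A)^{J\text{-}\mathrm{comp}}$ preserving connective objects.
\end{enumerate}
All three statements remain true without compact generation and without the Noetherian hypothesis.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm: C}. For (2), note that pullbacks preserve almost perfect objects. For (3), use \eqref{eq: spf}. Here $\Spf(A,J)$ is an fpqc sheaf because faithfully flat maps are injective on $H^0$, and its diagonal is affine because it is a subfunctor of an affine scheme.
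\end{proof}

\begin{remark}\label{rem: connectivity}
A well-known example shows that the connectivity condition is needed. Over $\mathbb Q$, the category $\QCoh(B\mathbb G_m)$ consists of graded complexes, and $(M_n)_{n\in\ZZ}\mapsto\bigoplus_nM_n[2n]$ is a tensor functor to $\Mod_{\mathbb Q}$. It is a $\Theta$-functor, since derived algebras and $\Einfty$-algebras agree over $\mathbb Q$. It does not preserve connective objects, so it is not geometric.
\end{remark}

\begin{remark}
Section \ref{sec: tor} and Proposition \ref{prop: open} concern only tensor functors. The other arguments apply equally to connective $\Einfty$-rings, with $\CAlg$ in place of $\DAlg$ and the sphere spectrum in place of $\ZZ$. One obtains in this way a proof of Stefanich's spectral reconstruction theorem \cite[Theorem 1.0.3(1)]{Ste23} that does not pass through $1$-affineness.
\end{remark}

\end{document}
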